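\documentclass[twocolumn,prd,aps,nofootinbib,eqsecnum,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\LS}{{\rm LS}}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title{Discriminating between massive black hole seeding scenarios with LISA\\ without trusting a model of their evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LISA observations of massive black hole mergers can measure the mixing fraction between light and heavy seeds, but existing analyses are reliable only if their model of the later evolution is correct. We construct a confidence interval for the mixing fraction that is valid for any number of events and for every merger history obeying a stated set of rules. The rules may be as weak as the requirement that black holes do not lose mass. We prove that the interval converges to the smallest set compatible with the rules and the observable merger rate, and that it excludes every other value at the fastest possible rate. If the full model is trusted, this rate is at least that of the standard Bayesian analysis. If delays and spins are arbitrary, the interval still shrinks to the true value as $N_{\rm obs}^{-1/2}$, provided the seed normalization is known and the mergers in two mass windows occur and are detectable. If accretion and pairing are also arbitrary, we find the limiting interval in closed form. We also show that weak lensing can be included without knowing the magnification distribution.
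\end{abstract}

\maketitle

\section{Introduction}

The Laser Interferometer Space Antenna (LISA)~\cite{lisa} will detect mergers of massive black holes (MBHs) back to the epoch of their formation. One of its goals is to establish whether these objects grew from light seeds (LSs) of $\sim10^2M_\odot$, from heavy seeds (HSs) of $\sim10^5M_\odot$, or from both. Between the seeds and the observed mergers lie accretion, feedback and orbital decay, all of which are poorly understood.

Building on Refs.~\cite{gair,sesana}, Toubiana {\it et al.}~\cite{T21} described the population as a mixture of an LS and an HS simulation, and inferred the mixing fraction $\alpha$ by hierarchical Bayesian analysis. They recovered $\alpha$ when the mock data came from the model used in the analysis, with little degradation from measurement errors. When the data came from a model with longer delays and different feedback, the inference failed. They also noted that their mixture omits mergers between descendants of light and heavy seeds, and that mismodeled lensing can bias $\alpha$.

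Later studies have introduced parametrized evolution models~\cite{ellis,langen,pompoco}, and further channels together with strong lensing~\cite{jin}. Others have reconstructed the merger distribution flexibly~\cite{li}, which does not by itself identify the seeds, or have extended the hierarchical formalism~\cite{TG,desanti}. The dependence on the evolution remains. Delays are degenerate with the MBH abundance~\cite{langen}, about twenty current models give widely different merger rates~\cite{catalogues}, and incomplete models are known to bias branching fractions for stellar-mass binaries as well~\cite{cheng}. To our knowledge, no analysis provides an error guarantee on $\alpha$ outside a chosen family of evolution models.

We provide such a guarantee here, and prove that it is asymptotically optimal. We replace the evolution model by rules that say only what a black hole (BH) is allowed to do. We show that all constraints linking seeds to mergers then follow from one inequality imposed on individual mergers (Theorem~\ref{thm:dual}). This yields an optimal confidence interval for $\alpha$, including noise and selection effects (Theorem~\ref{thm:main}). The population model of Ref.~\cite{T21} is the special case in which the rules leave no freedom. At the other extreme, we determine exactly which merger rates can descend from given seeds when delays, accretion and mixed mergers are unrestricted (Theorem~\ref{thm:min}). All results are analytical.

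Our counting argument descends from the So\l{}tan argument~\cite{soltan}, the MBH continuity equation~\cite{small}, and early work relating event rates to BH abundances~\cite{haehnelt,menou}. Coagulation models~\cite{doctor,liu} use the same bookkeeping with a specified merger kernel. The duality is of Kantorovich type~\cite{villani}, and the notion of an identified set is standard~\cite{manski}. The statistical tools are nonnegative martingales and e-values~\cite{ville,robbins,grunwald,larsson}, which have been applied to Poisson processes in Ref.~\cite{lindon}. Their optimal growth rates against general composite hypotheses are studied in Refs.~\cite{shekhar,ram}. Our contribution is to solve the problem for the hypothesis made of all merger histories, and to derive the resulting limits on seeds.

Section~\ref{sec:data} describes the data, and Sec.~\ref{sec:hist} the merger histories. We construct the interval in Sec.~\ref{sec:hier} and give a closed-form version in Sec.~\ref{sec:est}. Section~\ref{sec:res} revisits the three tests of Ref.~\cite{T21}, and Sec.~\ref{sec:con} concludes. The longer proofs are in the appendices.

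\section{Data and selection effects}\label{sec:data}

Let $\theta\in\Theta$ denote the parameters of a merger, including its cosmic time $t$, its source-frame masses $m_1\geq m_2$ and its spins. Let $\mu(\dd\theta)$ be the comoving number density of mergers, accumulated over cosmic history. Signals reach us at the rate $v(\theta)\mu(\dd\theta)$, where~\cite{haehnelt}
\begin{equation}
v=4\pi c\,D_c(z)^2
\end{equation}
and $D_c$ is the comoving distance in a flat $\Lambda$CDM cosmology. With Planck parameters, $v\simeq358\,{\rm Mpc^3\,yr^{-1}}$ at $z=10$.

Let $K(\theta,\dd d)$ be the probability that the merger is detected and gives data $d\in\mathcal D$. This kernel contains the average over orientations, the detector noise and lensing. Its total mass is the detection probability $p_{\rm det}(\theta)$. As in Refs.~\cite{T21,mandel}, we take the detections $d_1,\dots,d_{N_{\rm obs}}$ in an observing time $T$ to form a Poisson process, with rate
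\begin{equation}
\lambda_\mu(\dd d)=\int\mu(\dd\theta)\,v(\theta)K(\theta,\dd d).
\end{equation}
We assume that $\Theta$ and $\mathcal D$ are compact metric spaces, compactifying $\mathcal D$ if necessary, and that $Kh(\theta)\equiv\int h(d)K(\theta,\dd d)$ is continuous whenever $h$ is. By {\it exact measurements} we mean that a detection reveals the physical parameters of the merger. We write $|\mu|$ for the total mass of a measure.

\section{Massive black hole histories}\label{sec:hist}

\subsection{Seeds and rules}

The state $x$ of a BH lies in a compact metric space $X$ and determines continuously a time $t(x)$ and a mass $m(x)$. A seeding prescription is a finite measure $S$ on $X$, the comoving density of BHs born in each state. We consider seeds $AS_\alpha$, with
\begin{equation}
S_\alpha=\alpha S_\LS+(1-\alpha)S_\HS,\qquad 0\leq\alpha\leq1.
\end{equation}
The factor $A\in[A_-,A_+]$, with $A_->0$, allows for an uncertain normalization. Weighting two simulations by $\alpha$ and $1-\alpha$ weights their seeds in the same way, so $\alpha$ is the parameter of Ref.~\cite{T21}. This definition also applies when both kinds of seed occur in the same tree.

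A {\it rule set} has three ingredients.
\begin{itemize}
\item A closed partial order on $X$. We write $x\preceq y$ if a BH may evolve from $x$ to $y$ without merging. Time and mass do not decrease along this order.
\item The set $\Theta$ of allowed mergers, with continuous maps $x_1,x_2,x_f:\Theta\to X$ giving the progenitors and the remnant. The remnant is heavier than either progenitor.
\item A nonempty closed set $Z\subset X$ of states in which a BH may end its merger history.
\end{itemize}
A {\it history} is a finite measure (a comoving density) on finite merger trees that obey the rules. We denote by $\mathcal C(S)$ the set of merger densities $\mu$ of histories with seeds $S$. We will use three rule sets.

{\it Full model.} Take a finite weighted catalog of simulated trees. A state is a pair $(b,t)$, where $b$ is a branch of the catalog and $m$ is the mass at the end of that branch. The order increases $t$ at fixed $b$. Only the catalog mergers are allowed, and $Z$ consists of the final branches. Then $\mathcal C(S_\alpha)$ has the single element $\alpha\mu_\LS+(1-\alpha)\mu_\HS$. This is the model of Ref.~\cite{T21}, whose kernel smoothing can be absorbed in $K$.

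{\it Free delays.} The states are the same, but each catalog merger may occur with any spins and at any time after its progenitors have formed. We also set $Z=X$, so that any binary may stall and any remnant may be ejected.

{\it Minimal rules.} No catalog is used. A state is a point $(t,m)$ of a rectangle $X$, with $x\preceq y$ whenever neither coordinate decreases. Any two BHs may merge if the remnant lies in $X$, and $Z=X$. Captures of objects below the lower mass edge count as accretion. This covers arbitrary delays, feedback, super-Eddington accretion, triple interactions and mixed mergers.

\subsection{Sum rules}

A history has a density $\nu$ of final states on $Z$. It also has a density $\pi$ of branches, which is a measure on pairs $x\preceq y$ of initial and final points. Each branch starts as a seed or a remnant, and ends as a progenitor or a final state. The marginals of $\pi$ therefore satisfy
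\begin{equation}
\pi_{\rm start}=S+\mu_f,\qquad\pi_{\rm end}=\mu_1+\mu_2+\nu,\label{balance}
\end{equation}
where $\mu_j$ is the image of $\mu$ under $x_j$.

We call a bounded Borel function $\phi$ on $X$ a {\it potential} if $\phi(x)\geq\phi(y)$ for $x\preceq y$, and $\phi\geq0$ on $Z$. A merger removes the amount
\begin{equation}
\Delta\phi(\theta)=\phi(x_1)+\phi(x_2)-\phi(x_f).
\end{equation}
Integrating $\phi$ against Eq.~\eqref{balance} gives
\begin{equation}
\int\phi\,\dd S-\int\Delta\phi\,\dd\mu=\int[\phi(x)-\phi(y)]\,\dd\pi+\int\phi\,\dd\nu .
\end{equation}
The right-hand side is nonnegative, so every history obeys the sum rule
\begin{equation}
\int\Delta\phi\,\dd\mu\leq\int\phi\,\dd S.\label{sumrule}
\end{equation}
For $\phi=1$ this says that there are no more mergers than seeds. The sum rules turn out to be the only constraints.

\begin{theorem}\label{thm:dual}
For any rule set, $\mu\in\mathcal C(S)$ if and only if Eq.~\eqref{balance} holds for some $\nu$ and $\pi$. The set $\mathcal C(S)$ is convex and weakly compact. For every continuous $g$ on $\Theta$,
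\begin{equation}
\max_{\mu\in\mathcal C(S)}\int g\,\dd\mu=\inf_{\phi:\,\Delta\phi\geq g}\int\phi\,\dd S,\label{dual}
\end{equation}
where $\phi$ runs over potentials and the maximum over an empty set is $-\infty$. Consequently, $\mu\in\mathcal C(S)$ if and only if Eq.~\eqref{sumrule} holds for all potentials.
\end{theorem}

The proof is in Appendix~\ref{app:dual}.

\section{Hierarchical analysis}\label{sec:hier}

To test the sum rules on noisy and incomplete data, we pair each potential with a function of the data. A {\it certificate} consists of a potential $\phi$ and a measurable function $h>-1$ on $\mathcal D$ such that
\begin{equation}
v(\theta)\,Kh(\theta)\leq\Delta\phi(\theta)\quad\text{for all }\theta\in\Theta.\label{cert}
\end{equation}
This condition concerns one merger at a time and involves no population. Together with Eq.~\eqref{sumrule}, it implies
\begin{equation}
\int h\,\dd\lambda_\mu\leq\int\phi\,\dd S\quad\text{for all }\mu\in\mathcal C(S).\label{mean}
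\end{equation}
Before seeing the data, choose certificates $(h_k,\phi_k)$ and weights $p_k>0$ that sum to one. Define
\begin{align}
E_T(S)&=\sum_kp_k\,e^{-T\int\phi_k\dd S}\prod_{i=1}^{N_{\rm obs}}[1+h_k(d_i)],\label{E}\\
E_T(\alpha)&=\inf_{A\in[A_-,A_+]}E_T(AS_\alpha).
\end{align}
Our confidence set at level $1-\delta$ is
\begin{equation}
C_T=\{\alpha:E_T(\alpha)<1/\delta\}.
\end{equation}

We compare it with two benchmarks. Let $\lambda_0$ be the true detection rate. The {\it identified set} $\mathcal I$ consists of those $\alpha$ for which some allowed $A$ and some $\mu\in\mathcal C(AS_\alpha)$ give $\lambda_\mu=\lambda_0$. The divergence from the closest history with a given $\alpha$ is
\begin{equation}
I(\alpha)=\min_A\ \min_{\mu\in\mathcal C(AS_\alpha)}D_{\rm KL}(\lambda_0\|\lambda_\mu),\label{I}
\end{equation}
where
\begin{equation}
D_{\rm KL}(\lambda_0\|\lambda)=\int\ln\frac{\dd\lambda_0}{\dd\lambda}\,\dd\lambda_0-|\lambda_0|+|\lambda|
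\end{equation}
is the Kullback-Leibler divergence per unit time. It is infinite if $\dd\lambda_0/\dd\lambda$ does not exist.

\begin{theorem}\label{thm:main}
Fix a rule set, the two seeding prescriptions and $K$. There is a single sequence of certificates for which the following holds, whatever the true history obeying the rules and whatever its parameters $\alpha_0$ and $A_0$.

(i) Coverage. $\mathcal I$ is a closed interval containing $\alpha_0$, and $C_T$ is an interval. With probability at least $1-\delta$, $C_T$ contains $\mathcal I$ at all times $T$.

(ii) Exclusion. $I(\alpha)>0$ outside $\mathcal I$, and almost surely, for every $\alpha$,
\begin{equation}
\liminf_{T\to\infty}\frac1T\ln E_T(\alpha)\geq I(\alpha).
\end{equation}
Hence the endpoints of $C_T$ converge to those of $\mathcal I$ with probability at least $1-\delta$.

(iii) Optimality. Any procedure with coverage $1-\delta$ for all allowed histories excludes a given $\alpha\in\mathcal I$ with probability at most $\delta$. Suppose next that a procedure excludes $\alpha$ with probability at most $e^{-rT}$ under every history with mixing fraction $\alpha$. If $r>I(\alpha)$, its probability of excluding $\alpha$ under the true history tends to zero.

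Part (i) holds for any choice of certificates.
\end{theorem}

The proof is in Appendix~\ref{app:main}. For small $\delta$, excluding $\alpha$ thus takes a time $\simeq\ln(1/\delta)/I(\alpha)$, and no valid analysis needs less, even one designed for the true population.

The proof also shows how to choose certificates. The best one against seeds $S$ is found by maximizing $\int\ln(1+h)\,\dd\lambda_0-\int\phi\,\dd S$, a concave problem with linear constraints. One can solve it with a simulated forecast in place of $\lambda_0$ and give the solution a large weight $p_k$. A wrong forecast can then widen the interval, but cannot spoil its coverage.

\section{Estimating the merger density}\label{sec:est}

A single certificate already gives a limit in closed form. Let $u\geq0$ be an event weight with $vKu\leq\Delta\phi$. For exact measurements one can take $u=\psi/(vp_{\rm det})$, where $\psi$ is a function of the measured parameters with $0\leq\psi\leq\Delta\phi$. This is inverse-volume weighting~\cite{schmidt}. For a fixed $\epsilon>0$, define
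\begin{equation}
\hat n=\frac1{\epsilon T}\left[\sum_{i=1}^{N_{\rm obs}}\ln\big(1+\epsilon u(d_i)\big)-\ln\frac1\delta\right],\label{nhat}
\end{equation}
a Poisson version of the betting bounds of Ref.~\cite{wsr}.

\begin{proposition}\label{prop:lim}
For every history with seeds $S$, we have $\hat n\leq\int\phi\,\dd S$ with probability at least $1-\delta$. Let $J=\int u\,\dd\lambda_0$ and suppose that $s^2=\int u^2\dd\lambda_0$ is finite. Then ${\rm Var}\,\hat n\leq s^2/T$, and
\begin{equation}
0\leq J-\langle\hat n\rangle\leq\frac{\epsilon s^2}2+\frac{\ln(1/\delta)}{\epsilon T}.\label{short}
\end{equation}
\end{proposition}

\begin{proof}
The pair $(\epsilon u,\epsilon\phi)$ is a certificate. For a Poisson process, $\prod_i[1+\epsilon u(d_i)]$ has mean $e^{\epsilon TJ}$, and $J\leq\int\phi\,\dd S$ by Eq.~\eqref{mean}. Markov's inequality gives the first claim. The sum in Eq.~\eqref{nhat} has mean $T\int\ln(1+\epsilon u)\dd\lambda_0$ and variance $T\int\ln^2(1+\epsilon u)\dd\lambda_0$. The other claims follow from $x-x^2/2\leq\ln(1+x)\leq x$ for $x\geq0$.
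\end{proof}

The minimum over $\epsilon$ of the right-hand side of Eq.~\eqref{short} is
\begin{equation}
J\sqrt{\frac{2\ln(1/\delta)}{N_{\rm eff}}},\qquad N_{\rm eff}=\frac{TJ^2}{s^2}.\label{neff}
\end{equation}
When the nonzero weights are equal, $N_{\rm eff}$ is the expected number of events counted. Any choice $\epsilon\propto T^{-1/2}$, made for the planned mission duration, gives the same scaling. No estimate of a population density is required.

\section{Results}\label{sec:res}

We first trust the evolution model, then drop its ingredients in two stages, and finally add lensing. In Secs.~\ref{sec:delay} and~\ref{sec:min} we assume exact measurements, with arbitrary $p_{\rm det}$, and $A=1$ unless stated otherwise. The limits given there remain valid for uncertain $A$ if the seed densities are multiplied by $A_+$.

\subsection{Model-consistent inference}

In the full model the detection rate is $A\lambda_\alpha$, with $\lambda_\alpha=\alpha\lambda_\LS+(1-\alpha)\lambda_\HS$. Let $P_\alpha=\lambda_\alpha/|\lambda_\alpha|$. The rate-marginalized posterior of Ref.~\cite{T21} is proportional to $\prod_iP_\alpha(d_i)$. By the law of large numbers, it suppresses $\alpha$ relative to $\alpha_0$ at the exponential rate
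\begin{equation}
I_{\rm B}(\alpha)=|\lambda_0|\,D_{\rm KL}(P_{\alpha_0}\|P_\alpha).
\end{equation}
With $\rho=A|\lambda_\alpha|/|\lambda_0|$, we have
\begin{equation}
D_{\rm KL}(\lambda_0\|A\lambda_\alpha)=I_{\rm B}(\alpha)+|\lambda_0|(\rho-1-\ln\rho).
\end{equation}
Thus $I(\alpha)\geq I_{\rm B}(\alpha)$, with equality when the range of $A$ allows $\rho=1$. Under the assumptions of Ref.~\cite{T21}, our interval loses nothing in exclusion rate.

To see how the posterior fails when the model is wrong, suppose that $\lambda_\LS$ and $\lambda_\HS$ have disjoint supports, so that every event is assigned to the correct channel. The posterior is then binomial in the two counts. If the true detection rates of the channels are $k_\LS$ and $k_\HS$ times the assumed ones, it concentrates at the value $\alpha_{\rm B}$ given by
\begin{equation}
\frac{\alpha_{\rm B}}{1-\alpha_{\rm B}}=\frac{k_\LS}{k_\HS}\,\frac{\alpha_0}{1-\alpha_0}.\label{bias}
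\end{equation}
For the SN-delays model analyzed with the fiducial model, Table~I of Ref.~\cite{T21} gives $k_\LS=1.11/53.01$ and $k_\HS=5.92/23.89$. A true value $\alpha_0=0.5$ then gives $\alpha_{\rm B}\simeq0.08$, however long one observes. Timing errors alone also cause a bias: moving fully detectable LS mergers from $z=10$ to $z=2$ gives $k_\LS\simeq0.3$ through the factor $v$.

\subsection{Robustness to delays and spins}\label{sec:delay}

Consider the free-delay rules. Let $B$ be a window in $(m_1,m_2)$, and let $n_\LS(B)$ and $n_\HS(B)$ be the comoving densities of catalog mergers in it. Set $\phi=0$ on the final branches. Going backward through each tree, give both progenitors of a merger with remnant branch $b$ the value
\begin{equation}
\phi(b_1)=\phi(b_2)=\tfrac12\left[\one_B(m_1,m_2)+\phi(b)\right].
\end{equation}
This is a potential with $\Delta\phi=\one_B$. Summing $\Delta\phi$ over the catalog gives
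\begin{equation}
\int\phi\,\dd S_\alpha=\alpha n_\LS(B)+(1-\alpha)n_\HS(B)\equiv n_\alpha(B).
\end{equation}
Let $\hat n(B)$ be Eq.~\eqref{nhat} with $u=\one_B/(vp_{\rm det})$, and define
\begin{equation}
\hat\alpha(B)=\frac{\hat n(B)-n_\HS(B)}{n_\LS(B)-n_\HS(B)}.
\end{equation}
Choose a window $B_{\rm L}$ in which $n_\LS>n_\HS$ and a window $B_{\rm H}$ in which $n_\LS<n_\HS$. By Proposition~\ref{prop:lim},
\begin{equation}
\hat\alpha(B_{\rm L})\leq\alpha_0\leq\hat\alpha(B_{\rm H})\label{twosided}
\end{equation}
with probability at least $1-2\delta$, for any delays, spins, stalling and ejections.

Let $\zeta$ be the fraction of the $n_{\alpha_0}(B)$ mergers that never occur or have $vp_{\rm det}=0$. Then $J=(1-\zeta)n_{\alpha_0}(B)$. With the optimal $\epsilon$, Eq.~\eqref{neff} gives
\begin{equation}
|\langle\hat\alpha\rangle-\alpha_0|\leq\frac{n_{\alpha_0}(B)}{|n_\LS(B)-n_\HS(B)|}\left[\zeta+\sqrt{\frac{2\ln(1/\delta)}{N_{\rm eff}}}\right].\label{width}
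\end{equation}
The scatter of $\hat\alpha$ is also $O(T^{-1/2})$. If $\zeta=0$ and $s$ is finite in both windows, the interval therefore shrinks to $\alpha_0$ as $N_{\rm obs}^{-1/2}$, without any knowledge of the redshift and spin distributions. These are the two distributions that differed most between the models of Ref.~\cite{T21}. In particular, the interval is consistent in the timing example above, where the posterior is not. If $\zeta>0$, the interval widens and remains valid.

As an example, take $\alpha_0=0.5$, $\zeta=0$, and windows that each contain one channel and 100 expected events of equal weight. At 90\% confidence, Eq.~\eqref{width} places the mean endpoints within $0.13$ of $\alpha_0$. The binomial posterior for the same events, with a correct model, has a half-width of about $0.06$. Here the protection costs about a factor of two in width.

Two extensions are immediate. First, if the true masses may differ from the catalog values by up to some factor, Eq.~\eqref{twosided} holds when $n_\LS$ and $n_\HS$ count all catalog mergers within that factor of $B$. Second, suppose that stalling and ejections are forbidden and that every allowed merger in the two windows has $vp_{\rm det}>0$. Then $\lambda_0$ determines $An_\alpha(B_{\rm L})$ and $An_\alpha(B_{\rm H})$, whose ratio is strictly increasing in $\alpha$. Hence $\mathcal I=\{\alpha_0\}$, and Theorem~\ref{thm:main} gives a consistent interval even when $A$ is unknown.

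\subsection{Robustness to the entire evolution}\label{sec:min}

We now use the minimal rules. A {\it lower set} is a closed set $W\subset X$ that contains every $x\preceq y$ whenever it contains $y$. It is the region $m\leq M(t)$ under a nonincreasing curve. Its indicator is a potential, and
\begin{equation}
\Delta\one_W=\one[m_2\leq M(t)]+\one[m_1\leq M(t)<m_f],\label{barrier}
\end{equation}
where $m_f$ is the remnant mass. Let $\mu_{\rm vis}=\lambda_0/(vp_{\rm det})$ be the true merger density restricted to $vp_{\rm det}>0$, and define the observable
\begin{equation}
J(W)=\int\Delta\one_W\,\dd\mu_{\rm vis}.
\end{equation}

\begin{theorem}\label{thm:min}
Under the minimal rules, seeds $S$ can produce the rate $\lambda_0$ if and only if $J(W)\leq S(W)$ for every lower set $W$. Hence $\mathcal I=[\alpha_-,\alpha_+]\cap[0,1]$, where
\begin{align}
\alpha_-&=\sup_{W:\,S_\LS(W)>S_\HS(W)}\frac{J(W)-S_\HS(W)}{S_\LS(W)-S_\HS(W)},\\
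\alpha_+&=\inf_{W:\,S_\LS(W)<S_\HS(W)}\frac{J(W)-S_\HS(W)}{S_\LS(W)-S_\HS(W)}.
\end{align}
\end{theorem}

\begin{proof}
Any history with rate $\lambda_0$ has visible part $\mu_{\rm vis}$. Since Eq.~\eqref{barrier} is nonnegative, its invisible mergers can be dropped from Eq.~\eqref{sumrule}, which gives $J(W)\leq S(W)$.

For the converse we use Strassen's theorem~\cite{strassen,kko}. It states that if two finite measures of equal mass, on a Polish space with a closed partial order, satisfy $Q(W)\leq P(W)$ for all closed lower sets, then they are the marginals of a measure on pairs $x\preceq y$, with $x\sim P$ and $y\sim Q$. Take $\mu=\mu_{\rm vis}$. The condition for $W=X$ reads $|\mu|\leq|S|$. Let $\nu$ be a point mass of weight $|S|-|\mu|$ at the latest and heaviest corner of $X$. Then $P=S+\mu_f$ and $Q=\mu_1+\mu_2+\nu$ have equal mass. A lower set $W\neq X$ misses that corner, so
\begin{equation}
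P(W)-Q(W)=S(W)-J(W)\geq0.
\end{equation}
Strassen's theorem provides a solution $\pi$ of Eq.~\eqref{balance}, and Theorem~\ref{thm:dual} provides a history. Solving $J(W)\leq S_\alpha(W)$ for $\alpha$ gives the endpoints.
\end{proof}

For constant $M$, the first term of Eq.~\eqref{barrier} shows that seeds lighter than $M$ are at least as numerous as mergers whose secondary is lighter than $M$. Suppose, for example, that four years of data contain 100 such events at $z\leq10$. Equation~\eqref{nhat}, with $u=\one[m_2\leq M]/v$ and $\epsilon=80\,{\rm Mpc^3\,yr^{-1}}$, gives
\begin{equation}
S(m\leq M)>0.055\,{\rm Mpc}^{-3}
\end{equation}
at 90\% confidence. This uses neither an evolution model nor a selection function.

Constant thresholds do not exhaust the information. Take a density $n$ of early mergers between two $10^4M_\odot$ BHs, and a density $n$ of later mergers between two $10^3M_\odot$ BHs. The best constant threshold requires $3n$ seeds. A threshold that drops from $10^4M_\odot$ to $10^3M_\odot$ between the two epochs requires $4n$, which is the true minimum.

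The theorem also shows what cannot be learned. If light seeds are more numerous, lighter and no later than heavy seeds, in the sense that $S_\LS(W)\geq S_\HS(W)$ for all $W$, then $1\in\mathcal I$. In that case no analysis can exclude a pure LS scenario without a further assumption on the evolution.

A bound on accretion is enough to obtain an upper limit. Add to the state the total birth mass $a$ of the seeds from which a BH descends, and require $m\leq G(t)\,a$ for a continuous function $G$, such as the Eddington growth factor since the first seeds formed. The quantity $a$ is constant between mergers and additive at mergers. Thus $\phi=\min(a,a_*)$ is a potential for any $a_*>0$, with $\Delta\phi=[\min(a_1,a_*)+\min(a_2,a_*)-a_*]_+$. Since $a_j\geq m_j/G$, Eq.~\eqref{sumrule} gives
\begin{multline}
\int\Big[\min\Big(\frac{m_1}G,a_*\Big)+\min\Big(\frac{m_2}G,a_*\Big)-a_*\Big]_+\dd\mu_{\rm vis}\\
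\leq\int\min(m,a_*)\,\dd S_\alpha.
\end{multline}
When the right-hand side is larger for heavy seeds than for light seeds, Proposition~\ref{prop:lim} turns this into an upper limit on $\alpha$. It holds however many undetected mergers took part in the growth.

\subsection{Including measurement errors}

Theorem~\ref{thm:main} already includes noise and lensing when $K$ is known. The closed-form limits need less. Let $F=D_L^{-2}$, where $D_L=(1+z)D_c$, and write the inverse-volume weight as a function of this flux, $w(F)=1/v$. Weak lensing multiplies $F$ by a magnification $\xi$, and flux conservation gives $\langle\xi\rangle=1$~\cite{weinberg}. The same property underlies flux averaging for supernovae~\cite{wang}.

\begin{proposition}\label{prop:lens}
In flat $\Lambda$CDM, $w$ is increasing and concave. Therefore any flux estimate $\hat F\geq0$ with $\langle\one_{\rm det}\hat F\rangle\leq F$ at fixed $\theta$ satisfies
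\begin{equation}
v\,\langle\one_{\rm det}\,w(\hat F)\rangle\leq1,\label{jensen}
\end{equation}
where $\one_{\rm det}$ indicates detection. If $\Omega_m\geq0.1$ and $\xi$ is lognormal with mean one, giving a scatter $\sigma$ in $\ln D_L$, then
\begin{equation}
e^{-\sigma^2/2}\leq v\,\langle w(\xi F)\rangle\leq1.\label{loss}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:lens}. The hypothesis of Eq.~\eqref{jensen} holds for $\hat F=\xi F$ with any magnification distribution, even when detection depends on $\xi$. Treating a lensed distance as the true one can therefore only lower the mean weight. If detector noise raises the mean flux by at most a known factor, one divides $\hat F$ by that factor.

Errors can also move events between mass windows. Let $u=w(\hat F)$ when the measured masses fall in a window $\hat B$, and $u=0$ otherwise. If $vKu\leq\eta$ for mergers outside $B$, then Eq.~\eqref{jensen} gives $vKu\leq\one_B+\eta$. The constant $\eta$ is a potential with $\Delta\phi=\eta$, so the window limits hold after adding $\eta|S|$ to $\int\phi\,\dd S$.

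For example, take $B=\{m_2\leq M\}$ and $\hat B=\{\hat m_2\leq M/r\}$ with $r\geq1$, and let lensing be the only error. Detector-frame masses are unaffected, so a false entry requires $1+\hat z>r(1+z)$. This implies $\xi<r^{-2}$ and $w(\hat F)<w(F)$. We may therefore take
\begin{equation}
\eta=\sup_z{\rm Prob}(\xi<r^{-2}),
\end{equation}
which vanishes if $r^{-2}$ is below the smallest possible magnification. Only the mean of $\xi$ and this tail bound are needed.

The lensing scatter of Ref.~\cite{hirata}, used in Ref.~\cite{T21}, is $\sigma=0.066\,\{[1-(1+z)^{-1/4}]/0.25\}^{1.8}$, which is below $0.26$ for $z\leq20$. For lognormal magnification, Eq.~\eqref{loss} then bounds the loss in mean weight by $3.4\%$, apart from events that leave the window or fall below threshold. The choice $r=3$ gives $\eta<4\times10^{-5}$.

\section{Conclusions}\label{sec:con}

We have constructed a confidence interval for the seed mixing fraction that does not require a correct model of MBH evolution. It has guaranteed coverage for any number of events, and under any rule set it attains the smallest limiting width and the fastest exclusion rate. With the minimal rules it covers the true value in the situation where the analysis of Ref.~\cite{T21} failed, namely unchanged seeds with different delays and feedback. It also covers it when light and heavy seeds merge with each other.

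Weaker assumptions give wider intervals. A precise two-sided measurement survives arbitrary errors in merger times and spins, as long as the mergers take place and can be seen. If few seeds merge visibly and nothing is assumed about the evolution, the interval is wide. Theorems~\ref{thm:main} and~\ref{thm:min} show that this is unavoidable.

We have assumed Poisson detections, a known cosmology and given seeding prescriptions, although Eq.~\eqref{E} can test any proposed $S$. The optimality statements are asymptotic, and we have not evaluated the interval on simulated catalogs. Doing so for a sequence of rule sets would show which astrophysical assumptions contribute most to the precision of a LISA measurement.

\appendix

\section{Completeness of the sum rules}\label{app:dual}

Here we prove Theorem~\ref{thm:dual}.

{\it Histories from the balance equations.} Suppose that $(\mu,\nu,\pi)$ solves Eq.~\eqref{balance}. We build trees backward, starting from final states with density $\nu$. Given the end $y$ of a branch, draw its start $x$ from $\pi$ conditioned on $y$. Declare $x$ a seed with probability $[\dd S/\dd(S+\mu_f)](x)$. Otherwise draw $\theta$ from $\mu$ conditioned on $x_f=x$, and repeat the construction for the two branch ends $x_1(\theta)$ and $x_2(\theta)$. On the null sets where these conditional laws are undefined, stop with a seed.

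By compactness, every remnant exceeds its progenitors in mass by at least a fixed positive amount. The trees therefore have bounded depth. Let $\Gamma$ be the kernel that maps a branch end to the mean measure of branch ends one generation earlier, so that $\Gamma^k=0$ for large $k$. Equation~\eqref{balance} gives $\pi_{\rm end}\Gamma=\mu_1+\mu_2$, and hence $\pi_{\rm end}=\nu+\pi_{\rm end}\Gamma$. Iterating, $\pi_{\rm end}=\sum_k\nu\Gamma^k$, which is the density of branch ends in our trees. Their branches thus have density $\pi$, their seeds density $S$ and their mergers density $\mu$.

{\it Compactness.} Let $\mathcal A$ be the set of triples of nonnegative measures $(\mu,\nu,\pi)$ on $\Theta$, $Z$ and $\{x\preceq y\}$ with
\begin{equation}
|\mu|+|\nu|=|S|,\qquad|\pi|=|S|+|\mu|.\label{masses}
\end{equation}
It is nonempty, convex and weakly compact. The solutions of Eq.~\eqref{balance} form a closed convex subset of $\mathcal A$. Their projection $\mathcal C(S)$ is thus convex and compact.

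{\it Duality.} For continuous functions $f_1,f_2$ on $X$, let
\begin{align}
\mathcal L={}&\int g\,\dd\mu+\int f_1\,\dd(S+\mu_f-\pi_{\rm start})\nonumber\\
&+\int f_2\,\dd(\pi_{\rm end}-\mu_1-\mu_2-\nu).
\end{align}
The infimum over $f_1,f_2$ is $\int g\,\dd\mu$ if Eq.~\eqref{balance} holds, and $-\infty$ otherwise. Sion's theorem~\cite{sion} allows the supremum and infimum of a separately continuous concave-convex function over two convex sets to be exchanged when one set is compact. The left-hand side of Eq.~\eqref{dual} therefore equals $\inf_{f_1,f_2}\max_{\mathcal A}\mathcal L$.

By Eq.~\eqref{masses}, adding constants to $f_1$ or $f_2$ does not change $\mathcal L$ on $\mathcal A$. We choose them so that $\min_Zf_2=0$ and $\max_{x\preceq y}[f_2(y)-f_1(x)]=0$. The terms in $\nu$ and $\pi$ then have maximum zero, and
\begin{align}
\max_{\mathcal A}\mathcal L&=\int f_1\,\dd S+\kappa|S|,\\
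\kappa&=\max_\theta\,[g+f_1(x_f)-f_2(x_1)-f_2(x_2)]_+.
\end{align}
Define $\phi(x)=\kappa+\max_{y\succeq x}f_2(y)$. This function is bounded, and it is upper semicontinuous because the order is closed. It is nonincreasing along the order by transitivity, and satisfies $f_2+\kappa\leq\phi\leq f_1+\kappa$. It is therefore a potential, with
\begin{equation}
\Delta\phi\geq f_2(x_1)+f_2(x_2)-f_1(x_f)+\kappa\geq g
\end{equation}
and $\int\phi\,\dd S\leq\max_{\mathcal A}\mathcal L$. This proves that the right-hand side of Eq.~\eqref{dual} is at most the left-hand side. The reverse inequality is Eq.~\eqref{sumrule}.

Finally, if $\mu\notin\mathcal C(S)$, the separation theorem gives a continuous $g$ with $\int g\,\dd\mu$ larger than the maximum in Eq.~\eqref{dual}. Some potential then has $\int\phi\,\dd S<\int g\,\dd\mu\leq\int\Delta\phi\,\dd\mu$, in violation of Eq.~\eqref{sumrule}.

\section{Coverage and optimality}\label{app:main}

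Here we prove Theorem~\ref{thm:main}.

{\it Part (i).} The abundances $(A\alpha,A(1-\alpha))$ range over a compact convex set on which $\alpha$ is continuous and $S$ is linear. Equation~\eqref{balance} is linear in $(S,\mu,\nu,\pi)$, and $\mu\mapsto\lambda_\mu$ is linear and weakly continuous. The abundances that can produce $\lambda_0$ thus form a compact convex set. Its image $\mathcal I$ is a closed interval. Similarly, $E_T(S)$ is convex in $S$, so $C_T$ is the continuous image of a convex set and is an interval.

Under the true history,
\begin{equation}
M_T=\sum_kp_k\,e^{-T\int h_k\dd\lambda_0}\prod_i[1+h_k(d_i)]
\end{equation}
is a nonnegative martingale with $M_0=1$. Ville's inequality~\cite{ville} states that such a process ever reaches $1/\delta$ with probability at most $\delta$. By Eq.~\eqref{mean}, $E_T(\alpha)\leq M_T$ for all $\alpha\in\mathcal I$, which proves coverage.

{\it Part (ii).} The Donsker-Varadhan formula~\cite{dv} for probability measures reads $D_{\rm KL}(P\|Q)=\sup_f[\int f\dd P-\ln\int e^f\dd Q]$, with $f$ continuous. It implies
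\begin{equation}
D_{\rm KL}(\lambda_0\|\lambda)=\sup_h\left[\int\ln(1+h)\,\dd\lambda_0-\int h\,\dd\lambda\right]\label{DV}
\end{equation}
over continuous $h>-1$, as one sees by writing $1+h=e^{f+{\rm const}}$ and maximizing first over the constant. The divergence is thus lower semicontinuous in $\lambda$, and the minimum in Eq.~\eqref{I} is attained when it is finite. Hence $I(\alpha)=0$ exactly on $\mathcal I$.

With $\lambda=\lambda_\mu$, the bracket in Eq.~\eqref{DV} is concave in $h$ and affine in $\mu$. We apply Sion's theorem and then Eq.~\eqref{dual} with $g=vKh$, obtaining
\begin{multline}
\min_{\mu\in\mathcal C(S)}D_{\rm KL}(\lambda_0\|\lambda_\mu)\\
=\sup_{(h,\phi)}\left[\int\ln(1+h)\,\dd\lambda_0-\int\phi\,\dd S\right].\label{profile}
\end{multline}
The supremum is over certificates with continuous $h$. If $\mathcal C(S)$ is empty, both sides are infinite, by Eq.~\eqref{dual} with $g=0$.

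The triples $(h,\int\phi\,\dd S_\LS,\int\phi\,\dd S_\HS)$ of these certificates form a subset of the separable metric space $C(\mathcal D)\times\mathbb R^2$. Choose certificates $(h_k,\phi_k)$ whose triples are dense in this subset. This choice does not depend on $\lambda_0$. For $S=AS_\alpha$ the bracket in Eq.~\eqref{profile} is continuous in the triple. Calling it $I_k(S)$ for the $k$th certificate, we find
\begin{equation}
I(\alpha)=\min_A\sup_kI_k(AS_\alpha).
\end{equation}

By the strong law of large numbers, almost surely $T^{-1}\sum_i\ln[1+h_k(d_i)]\to\int\ln(1+h_k)\,\dd\lambda_0$ for all $k$. Fix any $\alpha$ and any $r<I(\alpha)$. The open sets $\{A:I_k(AS_\alpha)>r\}$ cover $[A_-,A_+]$, so finitely many of them do. Keeping only those terms in Eq.~\eqref{E} gives $\liminf T^{-1}\ln E_T(\alpha)\geq r$, as required. Every point outside $\mathcal I$ thus eventually leaves $C_T$. When the interval $C_T$ contains $\mathcal I$ at all times, its endpoints must converge to those of $\mathcal I$.

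{\it Part (iii).} If $\alpha\in\mathcal I$, some history with that mixing fraction gives the same law for the data as the true one. This proves the first statement. For the second, let $\mu$ attain the minimum in Eq.~\eqref{I}, and choose $r'$ with $I(\alpha)<r'<r$. The log-likelihood ratio
\begin{equation}
\ell_T=\sum_i\ln\frac{\dd\lambda_0}{\dd\lambda_\mu}(d_i)-T(|\lambda_0|-|\lambda_\mu|)
\end{equation}
satisfies $\ell_T/T\to I(\alpha)$ under the true history. For the event $\mathcal E$ that $\alpha$ is excluded,
\begin{equation}
{\rm Prob}_0(\mathcal E)\leq{\rm Prob}_0(\ell_T>r'T)+e^{r'T}\,{\rm Prob}_\mu(\mathcal E).
\end{equation}
Both terms tend to zero.

\section{Lensing and the inverse-volume weight}\label{app:lens}

Here we prove Proposition~\ref{prop:lens}. Let a prime denote $\dd/\dd\ln(1+z)$. Define $Y=HD_c/[c(1+z)]$, and let $q=H'/H-1$ be the deceleration parameter, which lies in $[-1,1]$. Then $D_c'=D_c/Y$ and $Y'=1+qY$. Since $w\propto D_c^{-2}$ and $F=(1+z)^{-2}D_c^{-2}$,
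\begin{equation}
\beta\equiv\frac{\dd\ln w}{\dd\ln F}=\frac1{1+Y},\qquad\frac{\dd F}{\dd w}\propto\frac{1+Y}{(1+z)^2}.
\end{equation}
Moreover,
\begin{equation}
\left[\frac{1+Y}{(1+z)^2}\right]'=-\frac{1+(2-q)Y}{(1+z)^2}<0.
\end{equation}
Thus $\dd w/\dd F$ is positive and grows with $z$, that is, it decreases with $F$. We extend $w$ to $F=0$ by its nonnegative limit. Jensen's inequality gives
\begin{equation}
\langle\one_{\rm det}w(\hat F)\rangle\leq\langle w(\one_{\rm det}\hat F)\rangle\leq w(\langle\one_{\rm det}\hat F\rangle)\leq w(F),
\end{equation}
which is Eq.~\eqref{jensen}, and also the upper bound in Eq.~\eqref{loss}.

For the lower bound, we first show that $Y'>0$. This is clear where $q\geq0$. The range with $q<0$ starts at $z=0$ and has $(1+z)^3<2\Omega_\Lambda/\Omega_m\leq18$. There $Y'\leq1$, so $Y\leq\ln(1+z)<\frac13\ln18<1$, and $Y'\geq1-Y>0$.

It follows that $\beta$ increases with $F$, so $\ln w$ is convex in $\ln F$ and $w(\xi F)\geq\xi^\beta w(F)$. In the lognormal case, $\ln\xi$ has variance $4\sigma^2$ and mean $-2\sigma^2$. Hence
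\begin{equation}
\langle\xi^\beta\rangle=e^{-2\beta(1-\beta)\sigma^2}\geq e^{-\sigma^2/2}.
\end{equation}

\end{document}
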